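\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\KK}{\mathbb K}
\newcommand{\Dch}{\mathscr D^{\mathrm{ch}}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Zh}{\operatorname{Zh}}
\newcommand{\pf}[1][]{\smallskip\noindent{\it Proof#1: }}

\begin{document}

\title[Chiral differential operators determine their target]{Chiral differential operators determine modular curves and varieties of general type}
\author{Claude}
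\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $a_n,b_n$ $(n\in\mathbb Z)$ be operators whose only nonzero commutators are $[a_n,b_{-n}]=1$, and let $\HH$ be the upper half plane with coordinate $\tau$. These operators act on
\[
\Dch(\HH)=\C[a_{-n},b_{-n}\mid n\geq 1]\otimes\cO(\HH),
\]
with $b_0=\tau$ and $a_0=d/d\tau$. This is the vertex algebra of chiral differential operators on $\HH$ \cite{MSV}, and $PSL(2,\mathbb R)$ acts on it by automorphisms. Let $\Gamma\subset PSL(2,\mathbb R)$ be a nonuniform lattice, for instance a congruence subgroup, and let $X_\Gamma$ be the curve $\Gamma\backslash\HH$ with its cusps added. We write
\[
V_\Gamma=\Dch(\HH,\Gamma)
\]
for the subalgebra of $\Gamma$-invariant vectors whose coefficients are holomorphic at every cusp.

Dai \cite{D1} introduced $V_\Gamma$ for congruence subgroups, found a basis indexed by modular forms, and computed the character. There are parallel results for the chiral de Rham complex on modular curves \cite{D2,DS} and on compact curves \cite{SX}. The character depends only on the signature of $\Gamma$. In the Ricci-flat case even the vertex algebra of global sections depends only on the holonomy \cite{LS}. We will show that negative curvature behaves in the opposite way: the vertex algebra remembers the geometry.

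Call a holomorphic map $h:\HH\to\HH$ \emph{\'etale from $\Gamma'$ to $\Gamma$} if $h'$ has no zeros, $h\Gamma'\subset\Gamma h$, and the induced map of quotients extends to $X_{\Gamma'}\to X_\Gamma$.

\begin{theorem}\label{thm1}
Let $\Gamma,\Gamma'$ be nonuniform lattices in $PSL(2,\mathbb R)$.
\begin{enumerate}
\item $V_\Gamma$ and $V_{\Gamma'}$ are isomorphic as abstract vertex algebras if and only if $\Gamma$ and $\Gamma'$ are conjugate.
\item Pull-back is a bijection from the $\Gamma$-orbits of \'etale maps from $\Gamma'$ to $\Gamma$ onto the injective homomorphisms $V_\Gamma\to V_{\Gamma'}$ that preserve conformal weight.
\end{enumerate}
\end{theorem}

So the graded automorphism group of $V_\Gamma$ is $N(\Gamma)/\Gamma$, where $N(\Gamma)$ is the normalizer. Also, the points of each moduli space of punctured hyperbolic curves give pairwise nonisomorphic vertex operator algebras with the same character.

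The phenomenon persists in every dimension. A sheaf of chiral differential operators on a smooth variety exists when a second Chern character class vanishes \cite{GMS}. It contains the sheaf of Green--Griffiths jet differentials \cite{GG}.

\begin{theorem}\label{thm2}
Let $X,X'$ be smooth connected complex projective varieties with sheaves of chiral differential operators $\mathscr D,\mathscr D'$, and suppose that $X$ is of general type. For every injective homomorphism of vertex algebras
\[
\phi:H^0(X,\mathscr D)\longrightarrow H^0(X',\mathscr D')
\]
there is a unique dominant rational map $h:X'\dashrightarrow X$ such that $\phi=h^*$ on jet differentials. If $X'$ is also of general type and $\phi$ is an isomorphism, then $h$ is birational. If moreover both canonical bundles are ample, then $h$ is an isomorphism.
\end{theorem}

Here $\phi$ is not assumed to respect any grading or filtration. The nearest classical statement is Makar-Limanov's recovery of the functions on an affine curve of positive genus from its ring of differential operators \cite{ML}.

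We then turn to the structure and the representations of $V_\Gamma$. Put $R(V)=V/V_{(-2)}V$. The maximal spectrum of this commutative algebra is the associated variety of $V$.

\begin{theorem}\label{thm3}
$V_\Gamma$ is strongly finitely generated. If $\Gamma$ has $\nu$ cusps, the associated variety has exactly $\nu+1$ irreducible components, each of dimension two. A modular form $f$ of weight $2m>0$ is a cusp form if and only if the class of $b_{-1}^mf$ in $R(V_\Gamma)$ is nilpotent.
\end{theorem}

Let $\cH$ be the rank two Heisenberg vertex algebra and $\cH_0$ its subalgebra of $SO(2)$-invariants. In Section 2 we define a surjection $V_\Gamma\to\cH_0$ and, for each cusp $c$, a constant term homomorphism $\kappa_c:V_\Gamma\to\cH$.

\begin{theorem}\label{thm4}
Every irreducible $\mathbb Z_{\geq0}$-graded $V_\Gamma$-module is isomorphic to exactly one of the following:
\begin{enumerate}
\item the pull-back by $\kappa_c$ of the Fock module $\Pi(\lambda,\mu)$, where $c$ is a cusp, $\lambda\in\C^\times$ and $\mu\in\C$;
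\item the pull-back of an irreducible $\cH_0$-module. These modules are in bijection with the functions of the form
\begin{equation}\label{Gty}
G_{\theta,y}(z)=e^{\theta z}\bigl(1-\theta(1-e^{-z})+y(e^z-2+e^{-z})\bigr),\qquad \theta,y\in\C .
\end{equation}
\end{enumerate}
\end{theorem}

Unlike reconstruction, finite generation already fails in dimension two. Let $\Omega^{\mathrm{ch}}$ denote the chiral de Rham complex.

\begin{theorem}\label{thm5}
Let $\Gamma\subset PSL(2,\mathbb R)^2$ be an irreducible torsion-free cocompact lattice, and let $X=\Gamma\backslash\HH^2$. Then neither $\Dch(\HH^2)^\Gamma$ nor $H^0(X,\Omega^{\mathrm{ch}})$ is finitely generated as a vertex algebra.
\end{theorem}

We do not decide finite generation for compact curves.

The paper is arranged as follows. Section 2 describes $V_\Gamma$ in a coordinate on which $\Gamma$ acts by affine maps. Sections 3 and 4 prove Theorems \ref{thm2} and \ref{thm1}. Section 5 proves strong finite generation, and Section 6 completes Theorems \ref{thm3} and \ref{thm4}. Section 7 proves Theorem \ref{thm5}.

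\section{Chiral differential operators in an affine coordinate}

This section recalls the order filtration and rewrites $V_\Gamma$ in a convenient coordinate. We denote the translation operator by $T$.

A sheaf $\mathscr D$ of chiral differential operators is locally $\C[a^i_{-n},b^i_{-n}\mid n\geq1]\otimes\cO$. The \emph{order} of a section is its degree in the $a^i_{-n}$, and its \emph{symbol} is its part of top degree. The resulting filtration is independent of coordinates \cite{MSV,GMS}. The sections of order zero form the commutative subalgebra $\cJ$ of jet differentials. In local coordinates $y_i$ these are the polynomials in the $T^ky_i$ $(k\geq1)$ with coefficients in $\cO$. The symbol of $u_{(-1)}v$ is the product of the symbols of $u$ and $v$. On a connected open set, with $\ord 0=-\infty$, we have
\begin{equation}\label{ord}
\ord (u_{(-1)}v)=\ord u+\ord v,\qquad \ord Tu\leq\ord u,
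\end{equation}
and $\ord(u_{(n)}v)\leq\ord u+\ord v-1$ for $n\geq0$.

Let $h:U'\to U$ be a holomorphic map between domains in $\C$ whose derivative has no zeros, and put $E_h=h''/h'$. Write $a=a_{-1}1$ and $b=\tau$. The formulas
\begin{equation}\label{change}
h^*f=f\circ h,\qquad h^*a=a_{-1}\frac1{h'}+b_{-1}\frac{E_h^2}{2h'}
\end{equation}
define an injective homomorphism $h^*:\Dch(U)\to\Dch(U')$, compatible with composition \cite{MSV}. Indeed, $h^*a$ is the only vector $p$ of weight one with $p_{(0)}h=1$ and $p_{(1)}p=0$. For M\"obius maps this is the action used in \cite{D1}. A $\Gamma$-invariant vector $v$ is holomorphic at the cusp $\rho\infty$, $\rho\in PSL(2,\mathbb R)$, if the coefficients of $\rho^*v$ are bounded at $i\infty$.

The vertex algebra $\cH$ is generated by fields $\alpha,p$ of weight one whose only singular product is $p(z)\alpha(0)\sim z^{-2}$. As a vector space it is the polynomial ring in $\alpha_i=T^i\alpha$ and $p_j=T^jp$ $(i,j\geq0)$. We give $\alpha_i$ \emph{charge} $1$ and $p_j$ charge $-1$, and we let $\cH_m$ be the part of charge $m$. Put $J_k=\alpha_kp\in\cH_0$.

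Let $x$ be a holomorphic function on $\HH$ whose derivative has no zeros. Then $\alpha=Tx$ and $p=x^*a$ generate a copy of $\cH$ in $\Dch(\HH)$. For $w\in\cH_m$ and $f\in\cO(\HH)$, let $w\otimes_xf$ be the result of applying the creation operators that make up $w$ to the function $f/(x')^m$. This vector does not change when $x$ is replaced by a nonconstant affine function of $x$, and
\begin{equation}\label{pull}
h^*(w\otimes_xf)=w\otimes_{x\circ h}(f\circ h)(h')^m .
\end{equation}

For $x=b$, every term of a vertex operator in which a function is differentiated raises the charge. Hence, for $w_i\in\cH_{m_i}$,
\begin{equation}\label{prod}
(w_1\otimes_x f_1)_{(n)}(w_2\otimes_x f_2)\equiv (w_{1})_{(n)}w_2\otimes_x f_1f_2\quad\text{modulo charge}>m_1+m_2 .
\end{equation}
Combining this with (\ref{change}) gives, for every $x$,
\begin{equation}\label{tri}
w\otimes_xf\equiv w\otimes_bf\quad\text{modulo higher charge}.
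\end{equation}
Only finitely many charges occur in each conformal weight. So every vector is uniquely a sum $\sum w\otimes_xf_w$ over monomials $w$, and (\ref{prod}) holds for every $x$.

We call $x$ \emph{admissible} for $\Gamma$ if $x\circ g$ is an affine function of $x$ for all $g\in\Gamma$, and $E_{x\circ\rho}$ is bounded at $i\infty$ whenever $\rho\infty$ is a cusp. For $\Gamma\subset PSL(2,\mathbb Z)$ one can take $x'=\eta^4$, where $\eta$ is Dedekind's function.

\begin{lemma}
Every nonuniform lattice has an admissible function.
\end{lemma}

\pf Put $E|g=(E\circ g)g'+g''/g'$. This is an affine right action, and $E_{x\circ g}=E_x|g$. Choose a torsion-free normal subgroup $\Gamma_1\subset\Gamma$ of finite index and a nonzero meromorphic differential $\varphi\,d\tau$ on $X_{\Gamma_1}$. Since there is a cusp, there is a differential $\psi\,d\tau$ on $X_{\Gamma_1}$ with at most simple poles whose residue at each noncuspidal point is the order of $\varphi\,d\tau$ there. Then $E=\varphi'/\varphi-\psi$ is holomorphic on $\HH$ and fixed by $\Gamma_1$, and each $E|\rho$ is bounded at $i\infty$. Average $E$ over $\Gamma/\Gamma_1$ and solve $x''=Ex'$. \qed

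\smallskip
We fix an admissible $x$ and drop it from the notation. Let $\cM_m=M_{2m}(\Gamma)$, $\cM=\bigoplus_{m\geq0}\cM_m$ and $\cM_+=\bigoplus_{m>0}\cM_m$. For congruence subgroups, the next proposition is a form of the lifting theorem of \cite{D1}; compare also \cite[Theorem 1.2 and Proposition 3.2]{DS}.

\begin{prop}\label{model}
$V_\Gamma=\bigoplus_{m\geq0}\cH_m\otimes\cM_m$.
\end{prop}

\pf By (\ref{pull}), $v=\sum w\otimes f_w$ is $\Gamma$-invariant if and only if $f_w$ transforms with weight $2m$ for each $w\in\cH_m$. To check the condition at a cusp we may, again by (\ref{pull}), assume that the cusp is $\infty$. Let $\cO_\infty$ be the ring of holomorphic functions that are invariant under its stabilizer and bounded at $i\infty$. Put $\mathcal B^j=\C[a_{-n},b_{-n}\mid n\geq 1]\,(x')^j\cO_\infty$.

Since $E_x\in\cO_\infty$, each $(x')^j\cO_\infty$ is stable under differentiation. So $\mathcal B^j_{(n)}\mathcal B^k\subset\mathcal B^{j+k}$. As $\alpha\in\mathcal B^1$ and $p\in\mathcal B^{-1}$, we get $w\otimes f\in\mathcal B^0$ for $f\in\cO_\infty$. By (\ref{tri}) and induction on the charge, $v\in\mathcal B^0$ if and only if all $f_w\in\cO_\infty$. \qed

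\smallskip
The vector $\omega=J_0\otimes1$ is a conformal vector of central charge $2$. By (\ref{prod}), the spaces $W_k=\bigoplus_{m\geq k}\cH_m\otimes\cM_m$ are ideals, products of $W_k$ and $W_l$ lie in $W_{k+l}$, and $V_\Gamma/W_1=\cH_0$. For $f\in\cM_m$ put
\[
\hat f=\alpha^m\otimes f=b_{-1}^mf,\qquad \vartheta f=f'-mE_xf\in\cM_{m+1}.
\]
For $f_i\in\cM_{m_i}$, the first Rankin--Cohen bracket $[f_1,f_2]=m_1f_1f_2'-m_2f_2f_1'$ satisfies
\begin{equation}\label{RC}
\widehat{[f_1,f_2]}=m_1\hat f_1\,T\hat f_2-m_2\hat f_2\,T\hat f_1 .
\end{equation}

For each cusp $c$ fix $\rho$ with $\rho\infty=c$. Evaluating the coefficients of $\rho^*v$ at $i\infty$ gives a homomorphism
\[
\kappa_c:V_\Gamma\longrightarrow\C[a_{-n},b_{-n}\mid n\geq1]\cong\cH .
\]
We have $\kappa_c(\hat f)=f(c)\alpha^m$, where $f(c)$ is the constant term. Comparing symbols shows that $\kappa_c(\omega)-\alpha p$ is a polynomial in the $\alpha_i$.

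Finally, $f\mapsto f\,d\tau^m$ identifies $\cM_m$ with a space of meromorphic $m$-differentials on $X_\Gamma$. They are those with poles of order at most $m$ at the cusps, and at most $m(1-1/e)$ at a point with stabilizer of order $e$. So $\cM$ is the section ring of a $\mathbb Q$-divisor of positive degree. In particular it is finitely generated, and $\operatorname{Proj}\cM=X_\Gamma$.

\section{Reconstruction of varieties of general type}

The main point of this section is that an embedding of vertex algebras must send jet differentials to jet differentials. This follows from an algebraic analogue of Nevanlinna's lemma on the logarithmic derivative.

Let $X$ be a smooth connected projective variety with function field $K$, and let $y_1,\dots,y_n$ be a transcendence basis of $K$. The field of rational jet differentials is the purely transcendental extension $\KK=K(T^ky_i\mid k\geq1)$. It is generated by $K$ as a differential field.

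\begin{lemma}\label{logder}
Let $\cA\subset\KK$ be a differential subalgebra with fraction field $\KK$. Let $\phi$ be an injective homomorphism from the commutative vertex algebra $\cA$ to the chiral differential operators on a connected manifold. Suppose that $0\neq P\in\cA$ is either a global jet differential on $X$ or, if $\dim X=1$, an $m$-differential with poles of order at most $m$. Then $\ord\phi(P)=0$.
\end{lemma}

\pf Put $d=\ord\circ\,\phi$. By (\ref{ord}), $-d$ extends to a valuation of $\KK$ that is trivial on $\C$. The quotient rule gives $d(Tu)\leq d(u)$ for all $u\in\KK$. Since $X$ is proper, the valuation has a center on $X$. Choose a closed point in this center. Then $d\leq0$ on its local ring $O$.

A global jet differential is a polynomial in elements of $O$ and their derivatives, so $d(P)\leq0$. In the second case $P=u\,(Ty/y)^m$, where $u\in O$ and $y$ is a local parameter. As $d(Ty/y)\leq0$, again $d(P)\leq0$. \qed

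\smallskip
We also need the following theorem of Demailly \cite[Theorem 0.5]{De}. If $X$ is of general type and $L$ is an ample line bundle, then there is a nonzero global jet differential with values in $L^{-N}$ for some $N\geq 1$.

\pf[ of Theorem \ref{thm2}] Let $\cA=H^0(X,\cJ)\subset\KK$. Take $L$ very ample and a nonzero jet differential $P$ with values in $L^{-N}$. For $s\in H^0(X,L^N)$ we have $sP\in\cA$, and the ratios of these elements generate $K$. Hence $\cA$ has fraction field $\KK$. By Lemma \ref{logder}, $\phi(\cA)\subset H^0(X',\cJ)$. So $\phi|_\cA$ extends to an embedding of differential fields $\KK\to\KK'$, where primes refer to $X'$.

The field $\KK'$ is purely transcendental over $K'$, say on $t_1,t_2,\dots$, and $K$ is finitely generated. Let $k$ be minimal with $\phi(K)\subset K'(t_1,\dots,t_k)$. If $k\geq1$, we obtain a dominant rational map $Y\times\mathbb P^1\dashrightarrow X$, where $Y=X'\times\mathbb A^{k-1}$, that is nonconstant on a general $\{y\}\times\mathbb P^1$. This is impossible, since a variety of general type is not covered by rational curves.

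Thus $\phi(K)\subset K'$, and $\phi|_K=h^*$ for a unique dominant rational map $h$. Both $\phi$ and $h^*$ commute with $T$, so they agree on $\KK$. If $\phi$ is an isomorphism and $X'$ is of general type, the same argument applied to $\phi^{-1}$ gives the inverse of $h$. Finally, a birational map identifies the canonical rings, so it is an isomorphism when the canonical bundles are ample. \qed

\smallskip
The proof uses only (\ref{ord}). It therefore also applies with $\cJ$ in place of $\mathscr D$, on every variety of general type. It does not apply to the chiral de Rham complex, whose symbols can be nilpotent.

\section{Embeddings between the algebras $\Dch(\HH,\Gamma)$}

We now prove Theorem \ref{thm1}. The curve $X_\Gamma$ may be rational, so the argument of Section 3 has to be refined.

\begin{lemma}\label{etale}
If $h$ is \'etale from $\Gamma'$ to $\Gamma$, then $h^*V_\Gamma\subset V_{\Gamma'}$.
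\end{lemma}

\pf An $m$-differential with poles of order at most $m$ keeps this property under pull-back. So $h^*f:=(f\circ h)(h')^m$ lies in $M_{2m}(\Gamma')$ for $f\in\cM_m$. By (\ref{pull}) and Proposition \ref{model}, it remains to show that $\xi=x\circ h$ is admissible for $\Gamma'$.

Since $h\Gamma'\subset\Gamma h$, the group $\Gamma'$ changes $\xi$ by affine maps. For $0\neq f\in\cM_m$ with $m>0$ we have
\[
mE_\xi=(h^*f)'/h^*f-h^*(\vartheta f/f),
\]
and the same identity holds with $h\circ\rho$ in place of $h$. The first term is bounded at each cusp. So is the second, because $(\vartheta f/f)\,d\tau$ has at most simple poles on $X_\Gamma$. \qed

\smallskip
Put $\cA=V_\Gamma\cap\cJ(\HH)$ and $K=\C(X_\Gamma)$. We regard $\KK$ as a subfield of the fraction field of $\cJ(\HH)$. Let $\cA^\circ\subset\cA$ be the differential algebra generated by the $\hat f$. Its fraction field is $\KK$. The identity $T\hat f=\widehat{\vartheta f}+m\hat f\,\alpha_1/\alpha$ shows that all $\alpha_i/\alpha$ lie in $\KK$. Hence $\cA\subset\KK$, and so $\cA\subset K[Ty,T^2y,\dots]$ for any nonconstant $y\in K$. We use primes for the same objects attached to $\Gamma'$.

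\begin{prop}\label{geom}
For every injective homomorphism $\phi:V_\Gamma\to V_{\Gamma'}$ there is an \'etale map $h$ from $\Gamma'$ to $\Gamma$, unique up to $\Gamma$, such that $\phi=h^*$ on $\cA$. Moreover $\phi(v)-h^*v\in\cJ(\HH)$ for every $v$ of order one.
\end{prop}

\pf By Lemma \ref{logder}, $\phi(\cA^\circ)\subset\cA'$. Every element of $\cA$ is a ratio of elements of $\cA^\circ$, so (\ref{ord}) gives $\phi(\cA)\subset\cA'$. Extend $\phi|_\cA$ to $\KK\to\KK'$.

We first show that $\phi(K)\subset K'$. Choose nonconstant $y\in K$ and $t_0\in K'$, and put $t_i=T^it_0$. Let $k$ be minimal with $\phi(K)\subset K'(t_1,\dots,t_k)$, and suppose $k\geq1$. Write $L=K'(t_1,\dots,t_{k-1})$ and $t=t_k$. Then $\phi|_K$ defines a nonconstant morphism $\mathbb P^1_L\to(X_\Gamma)_L$.

Take $0\neq f\in\cM_m$ with $m>0$, and write $\hat f=u\,(Ty)^m$ with $u\in K$. The coefficient of $t_{k+1}^m$ in $\phi(\hat f)\in K'[t_1,t_2,\dots]$ is
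\[
Q=\phi(u)\,(\partial\phi(y)/\partial t)^m .
\]
So $Q$ is a nonzero element of $L[t]$, and $Q\,dt^m$ is the pull-back of $f\,d\tau^m$ to $\mathbb P^1_L$. But $Q\,dt^m$ has a pole of order at least $2m$ at infinity, while the pull-back has poles of order at most $m$. Hence $k=0$, and $\phi|_\KK$ is induced by a nonconstant morphism $X_{\Gamma'}\to X_\Gamma$.

Let $\varpi:\HH\to X_{\Gamma'}\to X_\Gamma$ be the composite. Let $\Sigma\subset\HH$ be the discrete set where $\varpi$ is ramified or takes a cuspidal or elliptic value. On any disc $U\subset\HH\setminus\Sigma$ we can lift $\varpi$ to a map $h:U\to\HH$ with $h'\neq0$, and then $\phi=h^*$ on $\cA$ over $U$.

Let $v\in V_\Gamma$ have order one, and put $\delta=\phi(v)-h^*v\in\Dch(U)$. For $n\geq0$ we have $\hat f_{(n)}v\in\cA$, and therefore $\phi(\hat f)_{(n)}\delta=0$. Suppose $\ord\delta>0$, and let $a_{-r}$ be the variable of largest $r$ in the symbol $\sigma$ of $\delta$. By Wick's theorem, the part of order $\ord\delta-1$ in $\phi(\hat f)_{(r)}\delta$ is a nonzero multiple of
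\[
\frac{\partial\phi(\hat f)}{\partial b_{-1}}\,\frac{\partial\sigma}{\partial a_{-r}}\neq0 .
\]
This contradiction shows that $\delta\in\cJ(U)$.

Apply this to $v=J_1\otimes1$. With $\xi=x\circ h$, the symbol of $h^*v$ is $(T^2b+E_\xi(Tb)^2)\,a$. So $E_\xi$ is a coefficient of $\phi(v)$, and it extends holomorphically to all of $\HH$.

Now let $\tau_0\in\Sigma$. If $\varpi(\tau_0)$ were a cusp $c$, then $\phi(\hat f)$ would have a pole at $\tau_0$ for any $f$ of positive weight with $f(c)\neq0$. So $\varpi(\tau_0)$ is the image of a point $\tau_1\in\HH$, with stabilizer of order $e$ say. Let $\zeta$ be a coordinate at $\tau_1$ such that $\zeta^e$ is a local parameter on $X_\Gamma$. Let $l$ be the ramification index of $\varpi$ at $\tau_0$. For a suitable lift, $\zeta\circ h$ is $(\tau-\tau_0)^{l/e}$ times a unit. Since $dx/d\zeta\neq0$,
\[
\lim_{\tau\to\tau_0}(\tau-\tau_0)E_\xi=l/e-1 .
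\]
Hence $l=e$, and $h$ extends across $\tau_0$ with nonzero derivative.

The local lifts of $\varpi$ thus form a $\Gamma$-torsor over the simply connected space $\HH$. So there is a global lift $h$, unique up to $\Gamma$. For $g'\in\Gamma'$ the map $h\circ g'$ is another lift, so $h\Gamma'\subset\Gamma h$. \qed

\pf[ of Theorem \ref{thm1}] (1) Conjugate lattices have isomorphic algebras. Conversely, apply Proposition \ref{geom} to an isomorphism and to its inverse, obtaining $h$ and $h_1$. The composites $hh_1$ and $h_1h$ induce the identity on the curves, so they lie in $\Gamma$ and $\Gamma'$ respectively. Hence $h\in PSL(2,\mathbb R)$ and $h\Gamma'h^{-1}=\Gamma$.

(2) By Lemma \ref{etale} and Proposition \ref{geom}, we only need to show that $\phi=h^*$ on all of $V_\Gamma$ when $\phi$ preserves weights. Put $\xi=x\circ h$ and
\[
\eta_i=(\phi-h^*)(J_i\otimes1)\in\cJ(\HH),\qquad i=0,1.
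\]
For $0\neq f\in\cM_m$ with $m>0$, the vector
\[
(\alpha_1\alpha^{m-1}\otimes f)_{(-1)}(J_0\otimes1)-\hat f_{(-1)}(J_1\otimes1)
\]
lies in $\cA$. Applying $\phi-h^*$ gives $T^2\xi\cdot\eta_0=T\xi\cdot\eta_1$. So $T\xi$ divides $\eta_0$. As $\eta_0$ has weight two, $\eta_0=u\,(T\xi)^2$ for a function $u$. This vector is primary for the conformal vector $h^*\omega$. Therefore
\[
2(h^*\omega+\eta_0)=\phi(\omega)_{(1)}\phi(\omega)=2h^*\omega+4\eta_0,
\]
and $\eta_0=0$. Thus $\phi=h^*$ on the subalgebra $B$ generated by $\cA$ and $\omega$.

The symbol of $(\prod\alpha_i\prod p_j)\otimes f$ is $\hat f\prod(\alpha_i/\alpha)\prod(\alpha p_j)$. This is a polynomial over $\KK$ in the symbols $T^j(\alpha p)$ of the $T^j\omega$. So for each $0\neq v\in V_\Gamma$ there are $0\neq P\in\cA$ and $v'\in B$ with $\ord(P_{(-1)}v-v')<\ord v$. By induction on the order, $\phi(P)_{(-1)}(\phi(v)-h^*v)=0$. Now (\ref{ord}) gives $\phi(v)=h^*v$. \qed

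\section{Strong finite generation}

The results of this section hold both for $R(V_\Gamma)$ and for Zhu's algebra $\Zh(V_\Gamma)$ \cite{Z}. We begin with $\cH$. Strong finite generation of Heisenberg orbifolds is due to Linshaw \cite{L1,L2}, and the argument with a differential equation in the second lemma is Miyamoto's \cite{M}. We include the short proofs needed here.

\begin{lemma}\label{H0}
$\cH_0$ is strongly generated by $J_0,J_1,J_2,J_3$.
\end{lemma}

\pf By induction on the degree, $\cH_0$ is strongly generated by the $\alpha_ip_j$. Modulo $T\cH_0$ we have $\alpha_ip_j\equiv(-1)^jJ_{i+j}$. Wick's theorem gives
\[
(\alpha_ip_j)_{(-1)}(\alpha_kp_l)=\alpha_i\alpha_kp_jp_l+\frac{(-1)^j}{j+k+2}\,\alpha_{i+j+k+2}\,p_l+\frac{(-1)^i}{i+l+2}\,\alpha_k\,p_{i+j+l+2}.
\]
Hence, modulo $T\cH_0$,
\[
(J_0)_{(-1)}(\alpha_kp_1)-(J_k)_{(-1)}(\alpha p_1)\equiv\Bigl(\frac16-\frac1{(k+2)(k+3)}\Bigr)J_{k+3}.
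\]
The coefficient is nonzero for $k\geq1$, so the $J_n$ with $n\geq4$ can be eliminated by induction on the weight. \qed

\smallskip
Another induction on the degree shows that
\begin{equation}\label{span}
\cH_{m+l}=(\cH_m)_{(-1)}\cH_l\qquad(m,l\geq0).
\end{equation}
Let $C_m\subset\cH_m$ be spanned by the $u_{(-1)}w$, where $w\in\cH_m$ and $u\in\cH_0$ has positive weight. It contains $u_{(-n)}w$ for all $n\geq1$. Modulo $C_m$, every vector is a polynomial in the $\alpha_i$.

\begin{lemma}\label{C1}
$\cH_m/C_m$ is finite dimensional for all $m\geq1$.
\end{lemma}

\pf For $m=1$ this follows from
\[
(J_0)_{(-1)}\alpha_k-(J_k)_{(-1)}\alpha=\Bigl(\frac1{k+2}-\frac12\Bigr)\alpha_{k+2}.
\]
Assume the statement for $m$, and let $\ell$ lie in the graded dual of $\cH_{m+1}/C_{m+1}$. For $v\in\cH_1$ and $w\in\cH_m$ put $\langle v,w\rangle=\ell(Y(v,z)w)\in\C[z^{\pm1}]$. For $u\in\cH_0$ of positive weight,
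\[
\langle u_{(-1)}v,w\rangle=\sum_{n\geq0}z^{-n-1}\langle v,u_{(n)}w\rangle,\qquad
\langle v,u_{(-1)}w\rangle=\sum_{n\geq0}(-z)^{-n-1}\langle u_{(n)}v,w\rangle .
\]
Both rules lower the total weight. Choose homogeneous bases $v_i$ and $w_j$ of complements to $C_1$ and $C_m$. Then every $\langle v,w\rangle$ is a combination of the finitely many $\langle v_i,w_j\rangle$, with coefficients in $\C[z^{-1}]$ that do not depend on $\ell$.

This applies to $\frac d{dz}\langle v_i,w_j\rangle=\langle Tv_i,w_j\rangle$. So the $\langle v_i,w_j\rangle$ solve a fixed finite system of linear differential equations. By (\ref{span}) they determine $\ell$. Hence the space of such $\ell$ is finite dimensional. \qed

\smallskip
Let $Z$ be either $R(V_\Gamma)$ or $\Zh(V_\Gamma)$, and write $[v]$ for the class of $v$. The map $f\mapsto[\hat f]$ is a ring homomorphism and $[\omega]$ is central. So these classes generate a commutative subalgebra $Z^\circ$.

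\begin{prop}\label{finite}
\begin{enumerate}
\item $Z$ is a finitely generated algebra.
\item For some $k_0$, the image of $W_{k_0}$ lies in the left ideal generated by the $[\hat f]$ with $f\in\cM_+$.
\item If $f\in\cM_m$ with $m>0$, and $z\in Z$, then $[\hat f]^Nz\in Z^\circ$ for all large $N$.
\end{enumerate}
\end{prop}

\pf Let $\bar V$ be $\bigoplus\cH_m\otimes\cM_m$ with the products given by the right side of (\ref{prod}). Then $\bar R=R(\bar V)$ is graded by weight and by charge. Write $\bar R_m$ for its part of charge $m$. We first prove the three statements for $\bar R$.

By Lemma \ref{H0}, $\bar R_0=R(\cH_0)$ is finitely generated. By Lemma \ref{C1}, each $\bar R_m$ is a finite $\bar R_0$-module. If $\cM$ is generated in degrees at most $d$, then (\ref{span}) gives $\bar R_m=\sum_{i=1}^d\bar R_i\bar R_{m-i}$ for $m>d$. This proves (1).

For $m>0$, the $\bar R_0$-module $\bar R_m$ is generated by classes $[w\otimes f]$ with $w$ a monomial in the $\alpha_i$. In characteristic zero the radical of a differential ideal is a differential ideal. So for some $N$ we have $w^N=\sum_jT^j(\alpha^m)w_j$ in $\C[\alpha_0,\alpha_1,\dots]$, with $w_j$ of charge $(N-1)m$. Then
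\[
[w\otimes f]^N=\sum_j[T^j\hat f]\,[w_j\otimes f^{N-1}]=[\hat f]\,[w_0\otimes f^{N-1}].
\]
So the finitely many generators of positive charge are nilpotent modulo the ideal in (2). The quotient therefore has bounded charge, which proves (2).

For (3), note that $\alpha_i/\alpha$ and $\alpha p_j$ are polynomials in the $T^k(\alpha^m)/\alpha^m$ and the $T^k(\alpha p)$. Let $v=w\otimes f_1$ with $w$ a monomial. For large $N$, the symbol of $(\hat f^N)_{(-1)}v$ is then that of a normally ordered polynomial in $\hat f_1$, the $T^k\hat f$ and the $T^k\omega$. The class of such a polynomial lies in $\bar R^\circ$, and (3) follows by induction on the order.

We now pass to $Z$. Define the \emph{excess} of a vector in $\cH_m\otimes\cM_m$ of weight $n$ to be $n-m\geq0$. The algebra $Z$ is the quotient of $V_\Gamma$ by vectors $u_{(-2)}v+\cdots$, and its product is $u_{(-1)}v+\cdots$. In both cases the dots stand for multiples of $u_{(n)}v$ with larger $n$, and these have smaller excess. The error terms in (\ref{prod}) also have smaller excess. So a homogeneous relation in $\bar R$ of charge $m$ and excess $e$ holds in $Z$ modulo classes of vectors in $W_m$ of excess less than $e$. All three statements follow by induction on the excess. \qed

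\smallskip
A $\mathbb Z_{\geq0}$-graded vertex algebra $V$ is strongly finitely generated if and only if $R(V)$ is finitely generated \cite{Li}. So the first assertion of Theorem \ref{thm3} is proved.

\section{Irreducible modules and the associated variety}

By \cite{Z}, the irreducible $\mathbb Z_{\geq0}$-graded $V$-modules correspond bijectively to the simple $\Zh(V)$-modules. The points of the associated variety are the simple $R(V)$-modules. We classify both at once, keeping the notation $Z$ of Section 5.

Both $R(\cH)$ and $\Zh(\cH)$ are the polynomial ring in $[\alpha]$ and $[p]$. Let $\chi_{c,\lambda,\mu}$ be the character of $Z$ obtained by composing $\kappa_c$ with $[\alpha]\mapsto\lambda$, $[p]\mapsto\mu$.

\begin{prop}\label{simple}
Let $U$ be a simple $Z$-module on which $W_1$ acts nontrivially. Then $U$ is the character $\chi_{c,\lambda,\mu}$ for a unique cusp $c$ and unique $\lambda\in\C^\times$, $\mu\in\C$.
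\end{prop}

\pf Let $t=[\hat f]$ with $f\in\cM_+$ homogeneous. If $t^Nu=0$ and $t^Nz\in Z^\circ$, then $t^{2N}zu=(t^Nz)t^Nu=0$. By Proposition \ref{finite}(3), the $t$-torsion of $U$ is therefore a submodule. So $t$ is either locally nilpotent or injective on $U$.

Suppose that every such $t$ is locally nilpotent. As $\cM$ is finitely generated, some $u\neq0$ is killed by all of them. By Proposition \ref{finite}(2), the two-sided ideal $[W_1]^{k_0}\subset[W_{k_0}]$ kills $u$, and hence kills $U$. This contradicts $[W_1]U=U$.

So some $t$ is injective. For $z\in Z$ and large $N$ we have $t^N(zt-tz)=0$, so $t$ commutes with $Z$ on $U$. Since $U$ has countable dimension, $t$ is a nonzero scalar by Schur's lemma. Then $Z$ acts through $Z^\circ$. Thus $U$ is a character $\chi$, and $\chi$ is determined by its restriction to $Z^\circ$.

The restriction of $\chi$ to $\cM$ is nonzero on $\cM_+$. As $\operatorname{Proj}\cM=X_\Gamma$, it is given on $\cM_m$ by $f\mapsto\lambda^mf(\tau)$ with $\tau\in\HH$, or by $f\mapsto\lambda^mf(c)$ with $c$ a cusp. In both cases $\lambda\neq0$.

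We have $[T\hat f]=0$ in $R(V_\Gamma)$ and $[T\hat f]=-m[\hat f]$ in $\Zh(V_\Gamma)$. So (\ref{RC}) shows that $\chi$ kills all first Rankin--Cohen brackets. Let $\tau\in\HH$ have stabilizer of order $e$. By Riemann--Roch there is $f_1\in\cM_{m_1}$ with $f_1(\tau)\neq0$ for large $m_1\equiv0\bmod e$. There is also $f_2\in\cM_{m_2}$ with a simple zero at $\tau$ for large $m_2\equiv-1\bmod e$. Then $[f_1,f_2](\tau)\neq0$. Hence $\chi|_\cM$ comes from a cusp.

For all large $m$ the constant terms of $f\in\cM_m$ can be prescribed arbitrarily, so $(c,\lambda)$ is unique. Finally, $\chi_{c,\lambda,\mu}([\omega])-\lambda\mu$ does not depend on $\mu$. So exactly one $\mu$ gives $\chi=\chi_{c,\lambda,\mu}$ on $Z^\circ$. \qed

\smallskip
Let $\Pi(\lambda,\mu)=\C[\alpha_{(-n)},p_{(-n)}\mid n\geq1]$ be the Fock module of $\cH$ on which $\alpha_{(0)}=\lambda$ and $p_{(0)}=\mu$.

\begin{lemma}\label{fock}
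For $\lambda\neq0$, the module $\Pi(\lambda,\mu)$ is irreducible over $\kappa_c(V_\Gamma)$.
\end{lemma}

\pf The algebra $\kappa_c(V_\Gamma)$ contains $\alpha^m$ for some $m\geq1$. Put $N(z)=(z\alpha(z)/\lambda)^m-1$. The series $z\alpha(z)=\lambda\sum_k\binom{1/m}{k}N(z)^k$ converges $z$-adically on each vector, because the positive modes of $\alpha$ lower the weight. So any submodule $S$ is stable under all $\alpha_{(n)}$. By the form of $\kappa_c(\omega)$, it is also stable under $L_n=(\alpha p)_{(n+1)}$.

Let $S\neq0$. Applying positive modes of $\alpha$, we find in $S$ a nonzero polynomial in the $\alpha_{(-j)}$. If $\alpha_{(-n)}$ is its variable of largest $n$, then $L_n$ acts on it as $\lambda n\,\partial/\partial\alpha_{(-n)}$. Hence $1\in S$. For $n>0$,
\[
L_{-n}=\lambda p_{(-n)}+\sum_{0<j<n}\alpha_{(j-n)}p_{(-j)}+\cdots,
\]
where the omitted terms do not raise the degree in the $p_{(-j)}$. Induction on this degree and on $n$ gives $S=\Pi(\lambda,\mu)$. \qed

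\smallskip
It remains to treat the quotient $\cH_0$. For the $\mathbb Z/2$-orbifold of the Heisenberg algebra, the corresponding classification is due to Dong and Nagatomo \cite{DN}. We argue directly with a two-point function.

\begin{prop}\label{H0mod}
The algebra $\Zh(\cH_0)$ is commutative, and its characters are in bijection with the functions (\ref{Gty}). The associated variety of $\cH_0$ is an irreducible surface.
\end{prop}

\pf Let $Z_0$ be $R(\cH_0)$ or $\Zh(\cH_0)$. In the second case we replace $Y(u,z)$ by Zhu's vertex operators $e^{z\operatorname{wt}u}Y(u,e^z-1)$ \cite{Z}. The new fields of $\alpha$ and $p$ satisfy the same operator products as the old ones. So we may identify the new vertex algebra with $\cH$, preserving charge. In both cases
\begin{equation}\label{kernel}
[Tu]=0,\qquad [u][v]=\bigl[\operatorname{Res}_tF(t)Y(u,t)v\bigr],
\end{equation}
where $F=1/t$ for $R(\cH_0)$ and $F=e^t/(e^t-1)$ for $\Zh(\cH_0)$. By Lemma \ref{H0}, the $[J_k]$ generate $Z_0$. In $\Zh(\cH_0)$ the commutator of $[u]$ and $[v]$ is $[u_{(0)}v]$, and
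\[
(J_k)_{(0)}J_l=\alpha_{k+l+1}p+(-1)^k\alpha_lp_{k+1}\in T\cH_0 .
\]
So $Z_0$ is commutative.

A character $\chi$ of $Z_0$ is determined by the series
\[
\psi(z)=\chi\bigl(Y(\alpha,z)p\bigr)=z^{-2}+j(z),\qquad j(z)=\sum_{k\geq0}\chi(J_k)\frac{z^k}{k!}.
\]
Put $B(z_1,z_2)=\sum_{k,l}\alpha_kp_l\,z_1^kz_2^l/k!\,l!$. Then $\chi(B(z_1,z_2))=j(z_1-z_2)$. Let $r=z_1-z_4$ and $s=z_3-z_2$. By Wick's theorem,
\[
\chi\bigl(Y(B(z_1,z_2),t)B(z_3,z_4)\bigr)=q(t)+\psi(t+r)\psi(s-t)-j(t+r)j(s-t),
\]
expanded in nonnegative powers of the $z_i$. Here $q(t)$ is the value of $\chi$ on the polynomial product $B(t+z_1,t+z_2)B(z_3,z_4)$. The residue in (\ref{kernel}) is the sum of the residues at $t=0$, $t=-r$ and $t=s$. With the even function $\wp=-F'$ we obtain
\begin{multline*}
j(z_1-z_2)j(z_3-z_4)+j(r)j(s)-q(0)\\
=\psi(r)\psi(s)-\bigl(\wp(r)+\wp(s)\bigr)\psi(r+s)+\bigl(F(s)-F(-r)\bigr)\psi'(r+s).
\end{multline*}
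The left side is a power series that is symmetric in $z_2$ and $z_4$. Exchanging these two variables replaces $(r,s)$ by an arbitrary pair with the same sum. So the right side is a power series in $\sigma=r+s$ alone.

Put $G=\psi/\wp=1+O(z^2)$, and divide the last identity by $\wp(r)\wp(s)$. The pair $(1/\wp,\,F/\wp)$ is $(t^2,\,t)$ in the first case and $(e^t-2+e^{-t},\,e^t-1)$ in the second. Therefore
\[
G(r)G(\sigma-r)\in\mathcal P\otimes\C((\sigma)),
\]
where $\mathcal P$ is spanned by $1,r,\dots,r^4$ in the first case, and by the $e^{kr}$ with $|k|\leq2$ in the second. Hence $G(r)G^{(k)}(-r)\in\mathcal P$ for all $k\geq0$. The derivatives of $G$ thus span a finite dimensional space, and $G$ is an exponential polynomial.

In the first case $G(r)G(-r)$ is a nonzero polynomial of degree at most four. So $G$ has at most two zeros, and $G=e^{\theta z}(1-\theta z+yz^2)$ for some $\theta,y$. Thus the associated variety lies in the image of a polynomial map from $\C^2$.

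In the second case $G'/G$ has period $2\pi i$. So $G=e^{\theta z}Q(e^z)$ with $Q$ a Laurent polynomial. Since $Q(e^r)Q(e^{-r})\in\mathcal P$, we can shift $\theta$ by an integer so that the exponents of $Q$ lie in $\{-1,0,1\}$. The condition $G=1+O(z^2)$ then gives $G=G_{\theta,y}$.

To see that every $G_{\theta,y}$ occurs, let $0<\theta<1$ be rational. Consider the twisted Fock module of $\cH$ with modes $\alpha_{(n-\theta)}$ and $p_{(n+\theta)}$, $n\in\mathbb Z$. For $k\geq0$, its part of charge $k$ is an $\cH_0$-module whose lowest weight space is spanned by $\alpha_{(-\theta)}^k1$. By associativity, the corresponding $\psi$ is the expansion at $z=0$ of the two-point function
\[
k\theta e^{\theta z}+\sum_{n\geq1}(n-\theta)e^{(\theta-n)z}=\wp(z)\,G_{\theta,k\theta}(z).
\]
The pairs $(\theta,y)$ that define a character form a Zariski closed subset of $\C^2$. It contains the dense set of pairs $(\theta,k\theta)$, so it is all of $\C^2$.

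Each function (\ref{Gty}) comes from finitely many pairs, so $\Zh(\cH_0)$ has dimension two. As $R(\cH_0)$ surjects onto the associated graded algebra of $\Zh(\cH_0)$, the associated variety has dimension at least two. It lies in the image of $\C^2$, so it is an irreducible surface. \qed

\pf[ of Theorems \ref{thm3} and \ref{thm4}] The quotient of $Z$ by the image of $W_1$ is $Z_0$. Theorem \ref{thm4} now follows from Propositions \ref{simple} and \ref{H0mod} and Lemma \ref{fock}.

The same propositions show that the associated variety of $V_\Gamma$ is the disjoint union of an irreducible surface and, for each cusp, an injective image of $\C^\times\times\C$. The closures of these $\nu+1$ sets are its irreducible components. The function $[\hat f]$ vanishes on the first set and equals $\lambda^mf(c)$ on the others. So it is nilpotent exactly when $f$ is a cusp form. \qed

\section{Failure of finite generation in dimension two}

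We finish by proving Theorem \ref{thm5}. The argument is the same for both algebras. For the chiral de Rham complex we enlarge $\cH$ by the fermions $\phi$ and $\psi$ of \cite{D2}, with charges $1$ and $-1$.

We use the coordinate $b$. Let $g\in SL(2,\mathbb R)$ have lower row $(\gamma,\delta)$. By \cite[Lemmas 2.3 and 4.1]{D1} and \cite[Proposition 3.1]{DS}, for $w\in\cH_m$ we have
\begin{equation}\label{lead}
g^*(wf)\equiv w\,(\gamma b+\delta)^{-2m}f(gb)\quad\text{modulo charge}>m,
\end{equation}
and for $w\in\cH_0$ we have
\begin{equation}\label{next}
g^*w\equiv w+\frac{\gamma}{\gamma b+\delta}\,Dw\quad\text{modulo charge}>1 .
\end{equation}
Here $Dw\in\cH_1$ is the derivative of $g^*w$ along the lower triangular unipotent subgroup. Upper triangular matrices fix $\cH_0$, so $w$ is invariant if $Dw=0$.

The sections on $\HH^2$ form the space $\cH\otimes\cH\otimes\cO(\HH^2)$, which carries two charges. Let $V$ be its subalgebra of $\Gamma$-invariants. Since $X$ is compact, $V$ has finite dimensional weight spaces. Let $I_l$ be the space of all sections of second charge at least $l$. It is stable under $PSL(2,\mathbb R)^2$, and products of $I_k$ and $I_l$ lie in $I_{k+l}$. Let $\mathfrak g$ be the Lie algebra of the first factor, and let $K_i$ be the line bundle on $X$ generated by $d\tau_i$.

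\begin{lemma}\label{forms}
If $l\leq0$ and $H^0(X,K_1^mK_2^l)\neq0$, then $m=l=0$. For $m\geq2$ we have $H^0(X,K_1^mK_2)\neq0$.
\end{lemma}

\pf For a section $f\neq0$, the function $\log|f|+m\log\operatorname{Im}\tau_1+l\log\operatorname{Im}\tau_2$ descends to $X$ and attains a maximum. If $l\leq0$, it is subharmonic on the leaf $\{\tau_1\}\times\HH$ through that maximum, and hence constant there. This leaf is dense in $X$ because $\Gamma$ is irreducible. So the function is constant, and applying $\partial\bar\partial$ gives $m=l=0$.

We have $K_1^2=K_2^2=0$ and $K_1\cdot K_2>0$ as intersection numbers. Riemann--Roch gives $\chi(K_1^mK_2)=(2m-1)(K_1\cdot K_2)/4>0$. For $m\geq2$, the group $H^2(X,K_1^mK_2)$ is dual to $H^0(X,K_1^{1-m})=0$. \qed

\begin{lemma}\label{inv}
$V\subset I_0$ and $\mathfrak gV\subset I_1$.
\end{lemma}

\pf Given $v\in V$, take its terms of least second charge, and among them those of least first charge. By (\ref{lead}) their coefficients are sections of some $K_1^mK_2^l$. Lemma \ref{forms} then shows that $v\in I_0$ and
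\[
v\equiv w+v_1+\cdots\pmod{I_1}.
\]
Here $w\in\cH_0\otimes\cH_0$ has constant coefficients, $v_1$ has first charge one, and the other terms have larger first charge.

Suppose that $(D\otimes1)w\neq0$. By (\ref{next}), some linear combination $e$ of the coefficients of $v_1$ satisfies
\[
(\gamma\tau_1+\delta)^{-2}\,e\circ g=e-\frac{\gamma}{\gamma\tau_1+\delta}\qquad(g\in\Gamma),
\]
where $(\gamma,\delta)$ refers to the first component of $g$. The function $(\tau_1-\bar\tau_1)^{-1}$ obeys the same law. So $\beta=(e-(\tau_1-\bar\tau_1)^{-1})\,d\tau_1$ is a smooth form on $X$. The product of $d\beta$ with the area form of the second factor is a nonzero multiple of the volume form, contradicting Stokes' theorem.

Hence $\mathfrak gw=0$, and $v-w$ is $\Gamma$-invariant modulo $I_1$. It has no term of charges $(0,0)$, so the first paragraph gives $v-w\in I_1$. \qed

\pf[ of Theorem \ref{thm5}] Let $\zeta$ lie in the augmentation ideal of the enveloping algebra of $\mathfrak g$. Since $\mathfrak g$ acts by derivations, Lemma \ref{inv} gives
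\[
\zeta(u_{(n)}v)\equiv(\zeta u)_{(n)}v+u_{(n)}(\zeta v)\pmod{I_2}\qquad(u,v\in V).
\]
So $\{v\in V\mid\zeta v\in I_2\}$ is a vertex subalgebra.

The Casimir element $C$ of $\mathfrak g$ preserves the finite dimensional weight spaces of $V$. Suppose that $V$ is finitely generated. Then there is a nonzero polynomial $Q$ with $Q(0)=0$ such that $Q(C)$ kills all the generators. Hence $Q(C)V\subset I_2$.

For each $m\geq2$, Lemma \ref{forms} provides a nonzero section $f$ of $K_1^mK_2$. The vector $(T\tau_1)^m(T\tau_2)f$ lies in $V$ but not in $I_2$. On it $C$ acts as on $m$-differentials, that is, by $m(m-1)$ in a suitable normalization. So $Q$ has infinitely many roots, a contradiction. \qed

\end{document}
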